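\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Exact sum rule for sign symmetry and pair tunneling in the collision
of a boson with a trapped impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the one-dimensional collision of a boson with an impurity of equal
mass held in a zero-range well, for contact interactions of any strength and
all energies above the breakup threshold. The probability of ejecting the
impurity is the sum of two terms: a rational function that does not depend on
the sign of the interaction, and an explicit multiple of the weight of the
boson--impurity pair pole. For attraction this weight is the pair tunneling
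probability. We bound it by an elementary function and determine it exactly in
terms of elliptic functions. Attraction ejects the impurity at least as often as
repulsion for all couplings up to the pair resonance. On resonance the ejection
probability is a rational function of the energy and equals $3/4$ at threshold.
\end{abstract}

\maketitle

\emph{Introduction.---}
In one-dimensional ultracold gases, both the strength and the sign of the
contact interaction $U$ can be tuned \cite{Olshanii}, and the dynamics often
depends little on the sign. On a lattice this can follow from a symmetry of the
band \cite{Schneider}. In the continuum it is usually traced to the free
two-body reflection probability, which is even in $U$ and underlies
independent-collision models \cite{Ozaki}. Doggen, Peotta, T\"orm\"a and
Kinnunen \cite{Doggen} simulated one and four bosons hitting an impurity in a
shallow well. They found that the ejection probability is approximately even in
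$U$, with an excess for attraction when the binding energies of the pair and the
well are comparable. They attributed the excess to resonant pair tunneling, and
noted that the free two-body formula leaves out the well.

Once the well is included, even a single collision is a three-body problem with
diffraction, outside the reach of the Bethe ansatz. Special problems of this
kind have been solved by the Wiener--Hopf and Sommerfeld--Maliuzhinets methods
\cite{Lieb,Maliuzhinets,MH72,Gaudin}. The closest work in method is that of
McGuire and Hurst \cite{MH88}, who formulated three particles with unequal
contact interactions as a system of difference equations. Lamacraft
\cite{Lamacraft} evaluated such equations near an integrable point. More
recently, the Hamiltonian studied here was treated numerically below the breakup
threshold \cite{Shypka}, and a dimer hitting a hard wall was analyzed in
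Ref.~\cite{Zhang}. For crossing repulsive barriers, Ref.~\cite{Yu} obtains the
geometrical-optics part of the wave exactly and the remainder numerically. We
know of no earlier exact expression for the ejection or pair tunneling
probability.

Here we obtain both. The use of difference equations, and of Abel's theorem on
their spectral curve, comes from diffraction theory
\cite{Maliuzhinets,MH88,Legault,Antipov}. The step that makes the answer simple
is to take the Wronskian of the scattering state with its time reverse. It is a
rational function whose residues are the probabilities.

\emph{Model.---}
In units $\hbar=2m=1$ the Hamiltonian is
\begin{equation}
 \hat H=-\partial_{x_\ua}^2-\partial_{x_\da}^2+2a\,\delta(x_\da)
 +U\delta(x_\ua-x_\da),\qquad a<0,\quad U=2\sqrt2\,b\neq0 .
 \label{H}
\end{equation}
Only the impurity ($\da$) feels the well, where it has binding energy $a^2$. For
$U<0$ the pair has binding energy $b^2=U^2/8$, so the resonance proposed in
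Ref.~\cite{Doggen} is $b=a$. In the $(x_\ua,x_\da)$ plane the potential consists
of two $\delta$ lines, of strengths $2a$ and $2b$, that cross at $45^\circ$. We
call their halves with $x_\ua>0$ ray $a$ and ray $b$.

The boson arrives with momentum $p$. We take the total energy $E=k^2$ to be
positive, since otherwise repulsion cannot eject the impurity, and write
\begin{equation}
 p^2=E+a^2,\qquad q^2=E+b^2 .
\end{equation}
Let $\psi$ be the scattering state of parity $\eps=\pm1$. Far out on ray $a$ it
equals $e^{-ipr}+S_\eps e^{ipr}$, and the ejection probability is
$\cP_\eps=1-|S_\eps|^2$. For $U<0$ there is also an outgoing pair
$S'_\eps e^{iqr}$ on ray $b$, which carries the probability
$T_\eps=(aq/bp)|S'_\eps|^2$. For $U>0$ the pair is a virtual state.
Equation~\eqref{Tdef} below defines the pair weight $T_\eps$ for both signs, with
$T_\eps\le0$ for repulsion. For a boson incident from one side, $\cP$ and $T$
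are the averages over $\eps$.

We use the following abbreviations, where $c=a,b$:
\begin{gather}
 k\sinh\sigma_c=-c,\quad h_c=\sinh4\sigma_c,\quad w_a=\cosh4\sigma_a,\quad
 w_b=-\cosh4\sigma_b,\quad D=w_a-w_b,\\
 N_\eps=4p^2q^2-(ab+\eps\sqrt2E)^2,\qquad
 \mu_\eps=\frac{64a^2b^2N_\eps}{E^4D^2}
 =\frac{16a^2b^2N_\eps}{(E^2+4a^2p^2+4b^2q^2)^2}.
\end{gather}
Note that $N_\eps>0$, because $pq\ge|ab|+E$.

\emph{Results.---}
For every $E>0$ and either sign of $U$, the following sum rule holds:
\begin{equation}
 \cP_\eps=\cP^0_\eps+\frac12\Big(1-\frac{h_b}{h_a}\Big)T_\eps,\qquad
 \cP^0_\eps=\frac{b^2N_\eps\,(E^2+8a^2p^2)}
 {p^2(p^2+a^2)^2(E^2+4a^2p^2+4b^2q^2)},
 \label{sum}
\end{equation}
where $h_b/h_a=bq(q^2+b^2)/[ap(p^2+a^2)]$. Reversing $U$ exchanges $\cP^0_+$ and
$\cP^0_-$. Their average $\cP^0$ is therefore exactly even in $U$, and
\emph{all dependence on the sign comes from the pair term}. The pair weight
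obeys
\begin{equation}
 |T_\eps|\le T^{\max}_\eps
 =\mu_\eps\tanh2\sigma_a\,|\tanh2\sigma_b|
 =\frac{4|ab|pq\,\mu_\eps}{(p^2+a^2)(q^2+b^2)} .
 \label{bound}
\end{equation}
Its exact value is
\begin{equation}
 T_\eps=-\mu_\eps\,\frac{(w_0-w_b)(v_0-h_a)}{(w_0-w_a)(v_0-h_b)} ,
 \label{Texact}
\end{equation}
where $(w_0,v_0)$ is a point of the elliptic curve
\begin{equation}
 \Gamma:\quad v^2\big[4(w-w_a)(w-w_b)+\mu_\eps D^2\big]=\mu_\eps D^2(w^2-1).
 \label{curve}
\end{equation}
This point is given by the quadrature \eqref{abel}. Equation~\eqref{Texact}
holds for generic parameters and fixes $T_\eps$ elsewhere by continuity.

We draw four consequences before giving the derivation. First, $|h_b|\le h_a$
when $|b|\le|a|$, and $T$ has the sign of $-U$. Hence
\begin{equation}
 \cP(-|U|)\ \ge\ \cP^0\ \ge\ \cP(|U|)\qquad\text{whenever } U^2/8\le a^2 .
\end{equation}
This is the ordering seen in the simulations of Ref.~\cite{Doggen}.

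Second, for any coupling,
\begin{equation}
 |\cP(U)-\cP(-U)|\le\tfrac12(T_+^{\max}+T_-^{\max})\max(1,|h_b|/h_a).
\end{equation}
At high energy $T_\eps^{\max}\simeq128|ab|^3/E^3$, while $\cP^0$ approaches the
free reflection probability $U^2/4p^2$. The relative asymmetry thus vanishes at
least as fast as $E^{-2}$.

Third, on resonance the pair term drops out of Eq.~\eqref{sum}, although the
pair channel is open. With $\xi=p^2/a^2>1$,
\begin{equation}
 \cP\big|_{b=a}=\frac{2\xi^2+4\xi-3}{\xi(1+\xi)^2}.
 \label{res}
\end{equation}

Fourth, we can combine the sum rule with the usual threshold law that breakup
into two free particles vanishes as $E\to0$ (see, e.g., Ref.~\cite{Mehta}). We do
not rederive that law, and we use it only here. It gives $\cP\to0$ for repulsion
and $\cP-T\to0$ for attraction. Equation~\eqref{sum} then yields the line shape
\begin{equation}
 \lim_{E\to0}\cP=\lim_{E\to0}T=\frac{3a^4b^4}{(a^4+b^4)^2}\qquad(U<0).
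\end{equation}
Its maximum, $3/4$, lies exactly where the two binding energies are equal.

\emph{Recurrence.---}
From now on we fix $\eps$ and drop it as an index. Define the Laplace transforms
along the two rays,
\begin{equation}
 \ell_c(s)=\int_0^\infty e^{-Cr}\,\psi\big|_{{\rm ray}\ c}\,dr,\qquad
 C=-ik\cosh s .
\end{equation}
They are analytic for $\re C>0$, and so for $\re s>0$, $0<\im s<\pi$.

The outgoing boundary condition enlarges this domain. Under $r\to e^{i\theta}r$
with small $\theta>0$, the continuous spectrum of $\hat H$ rotates off the
positive axis, and positive eigenvalues of the rotated operator are eigenvalues
of $\hat H$ \cite{Balslev}. There are none, by the virial theorem, since the
potential is homogeneous of degree $-1$. The source of the scattered wave decays
exponentially, so the rotated scattered wave does too \cite{Combes}. Hence
$\ell_c$ is analytic in $C$ near the half-axis $-i[0,\infty)$, apart from the
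incoming pole $1/(C+ip)$ of $\ell_a$. In terms of $s$, the $\ell_c$ are even, and
analytic near the real axis and near the segment $[-i\pi/2,i\pi/2]$, except for
simple poles of $\ell_a$ at $\pm\sigma_a$.

Introduce a chain of sites $s_n=s+in\pi/4$. Put $a_n=a$ and $\ell_n=\ell_a(s_n)$
for even $n$, and $a_n=b$ and $\ell_n=\ell_b(s_n)$ for odd $n$. Also let
\begin{equation}
 C_n=-ik\cosh s_n,\qquad e_n=a_n+C_n,\qquad z=e^{4s},\qquad w=\cosh4s .
\end{equation}
Then $C_{n+4}=-C_n$ and $\sqrt2C_{n\pm1}=C_n\pm C_{n+2}$. We Fourier transform
the Schr\"odinger equation along either line at a momentum $P>k$, and solve it in
the transverse coordinate $y$ with the Green function $e^{-\gamma|y|}/2\gamma$,
where $\gamma^2=P^2-E$. At $y=0$, with $C_n=\gamma$ and $C_{n+2}=iP$, this gives
\begin{equation}
 e_n(\ell_{n+2}+\eps\ell_{n-2})+a_{n+1}(\ell_{n+1}+\eps\ell_{n-1})=0 .
 \label{rec}
\end{equation}
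Equation~\eqref{rec} continues the $\ell_c$ meromorphically to all $s$. We define
\begin{equation}
 T=\frac{abq}{p}\,\Big|\Res_{s=\sigma_b+i\pi}\ell_b(s)\Big|^2 .
 \label{Tdef}
\end{equation}
For $b<0$ this pole is $S'/(C-iq)$, so $T$ is the pair tunneling probability.

Call a solution of Eq.~\eqref{rec} \emph{regular on the bond} $(n,n+1)$ if it has
no pole on sites $n-1,\dots,n+2$. Regularity passes across site $n$ unless
$e_n=0$. Such singular sites lie at $s_n=\pm(\sigma_c+i\pi/2)$ modulo $2\pi i$.
They occur once every eight sites when $z$ is one of $z_a^{\pm1},z_b^{\pm1}$,
with $z_a=e^{4\sigma_a}$ and $z_b=-e^{4\sigma_b}$, and not otherwise. It follows
that $\ell$ is regular on all bonds in $|\im s|\le\pi/2$, except for simple poles
at $z=z_a^{\pm1}$.

The behavior at large $|\re s|$ is set by the expansion of $\psi$ in terms
$r^j\ln^mr$ at the crossing \cite{Kondratiev}. The $\delta$ lines are of lower
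order than the Laplacian, so the terms follow by iteration. The odd state is
linear in $r$ to leading order. The even state begins as $\psi(0)(1+ad_a+bd_b)$,
where $d_c$ is the distance from line $c$. At the next order this produces the
\emph{same} source $\sqrt2ab\,\psi(0)r$ on both lines, so the $r^2\ln r$ terms
on the two rays are equal. Let $M$ be the shift $(Mf)_n=f_{n+8}$. Only logarithms
contribute to $(M-1)\ell$, and Watson's lemma gives
\begin{equation}
 \begin{aligned}
 \eps=-1:&\quad \ell_n=O(C^{-2}),&(M-1)\ell_n&=o(C^{-2}),\\
 \eps=+1:&\quad \ell_n=\psi(0)/C_n+O(C^{-2}),\quad&
 (M-1)\ell_n&=\beta\,C_n^{-3}+o(C^{-3}),
 \end{aligned}
 \label{asym}
\end{equation}
with $\beta$ independent of $n$. Because $r$ may be rotated, the expansions hold
in a strip wider than $\pi$. Equation~\eqref{rec} extends them to every
horizontal strip.

\emph{Wronskian.---}
For each parity, Eq.~\eqref{rec} reduces to second order. For $\eps=-1$ and any
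solution $f$, the differences $X_n[f]=a_{n+1}(f_{n+1}-f_{n-1})$ obey a three-term
recurrence with a conserved Wronskian $\omega$:
\begin{equation}
 e_n(X_{n+1}+X_{n-1})+a_nX_n=0,\qquad
 \omega(f,g)=X_0[f]X_1[g]-X_1[f]X_0[g].
 \label{odd}
\end{equation}
We identify solutions that have the same $X$.

For $\eps=+1$, Eq.~\eqref{rec} reads $J_n+J_{n-1}=0$, where
\begin{equation}
 J_n=e_n\ell_{n+2}-C_{n-1}\ell_{n+1}-C_{n+2}\ell_n+e_{n+1}\ell_{n-1}.
\end{equation}
Thus $J_0$ is a function of $z$, and it is odd in $s$. It has no poles: at $z_a$
it can be evaluated at $s=\sigma_a+i\pi/2$, where $e_0$ cancels the pole of
$\ell_2$. By Eq.~\eqref{asym} it vanishes at $z=0,\infty$. Hence $J_n=0$. This
third-order recurrence has the periodic solution
$t_n=(-1)^n(a_{n+1}+\sqrt2C_n)$. We take its solutions modulo $t$, with the
conserved Wronskian
\begin{equation}
 \omega(f,g)=\frac{ab}{e_0}\det(t,f,g)\big|_{n=-1,0,1}
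 =-\frac{ab}{e_1}\det(t,f,g)\big|_{n=0,1,2}.
 \label{even}
\end{equation}

In both cases the solution space is two-dimensional. The form $\omega$ is
invariant under $n\to n+2$ and changes sign under $(s,n)\to(-s,-n)$. It is finite
and nondegenerate on the solutions regular on any one bond, since adjacent $e_n$
never vanish together. The shift $M$ preserves $\omega$, so $M+M^{-1}=\Delta$,
where the trace $\Delta$ is a rational function of $w$.

Now let $e_n\to0$, and let $f,g$ have no poles on sites $n$ and $n\pm1$. Define
$\alpha_\pm[f]=\lim e_nf_{n\pm2}$. The leading singularities are
\begin{align}
 \omega(f,g)&\simeq\frac{a_n}{e_n}
 \big(\alpha_-[f]\alpha_+[g]-\alpha_+[f]\alpha_-[g]\big),\label{loc1}\\
 \omega(f,Mg)&\simeq-\frac{a_n}{e_n}\,\alpha_-[f]\alpha_+[g]\,
 \frac{a^2b^2N}{e_0e_1\cdots e_7}.\label{loc2}
\end{align}
Both are verified in the Appendix. To find $\Delta$, choose
$\alpha_+[f]=\alpha_-[g]=0$ and $\alpha_-[f]\alpha_+[g]\ne0$. Then $Mf$ and $g$
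are regular on the bond $(n-1,n)$, so $\omega(f,M^{-1}g)=\omega(Mf,g)$ is finite.
The ratio of Eqs.~\eqref{loc2} and \eqref{loc1} therefore gives the poles of
$\Delta$. As $w\to\infty$, the characteristic roots of either recurrence become
distinct eighth roots of unity, so $\Delta\to2$. Since
$e_0\cdots e_7=-(E^4/64)(w-w_a)(w-w_b)$, we obtain
\begin{equation}
 \Delta=2+\frac{\mu D^2}{(w-w_a)(w-w_b)} .
 \label{Delta}
\end{equation}
The trace is unchanged under $(U,\eps)\to(-U,-\eps)$. This is the origin of the
sign symmetry.

\emph{Sum rule.---}
The time-reversed state has the transforms
$\ell^*_c(s)=\overline{\ell_c(\bar s+i\pi)}$. They solve the same recurrences and
satisfy $\ell_c^*(-s)=\ell_c^*(s+2\pi i)$. Define
\begin{equation}
 \Omega(s)=\frac{a}{2p}\,\omega(\ell,\ell^*),\qquad\text{so that}\qquad
 \Omega(-s)=-\frac{a}{2p}\,\omega(\ell,M\ell^*).
 \label{Omega}
\end{equation}
This is a meromorphic function of $z$. Equation~\eqref{asym} shows that $\Omega$
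vanishes at $z=0$ and $z=\infty$, and that
\begin{equation}
 \Omega(s)+\Omega(-s)=-\frac{a}{2p}\,\omega\big(\ell,(M-1)\ell^*\big)=o(1/w).
 \label{decay}
\end{equation}
For odd parity the last estimate is immediate. For even parity it holds because
$t_n$ and $C_n^{-3}$ are both proportional to $e^{-3\pi in/4}$ as
$\re s\to\infty$, so the leading term of the determinant vanishes.

Away from $z_a^{\pm1}$, the solution $\ell$ is regular on the bonds just below
the line $\im s=\pi/2$, and $\ell^*$ is regular on those just above it. The only
possible poles of $\Omega$ are therefore $z_a$, $z_b$ and $1/z_a$. At a singular
site on this line, $\alpha_\pm[\ell^*]=\overline{\alpha_\mp[\ell]}$. Let
$\delta s$ be the distance from the pole.

At $z_a$ we have $e_n\simeq p\,\delta s$, $|\alpha_-|=p/|a|$ and
$|\alpha_+|=p|S|/|a|$. Equation~\eqref{loc1} gives $\Omega\simeq\cP/(2\delta s)$.
At $z_b$ we have $e_n\simeq q\,\delta s$ and $\alpha_-=0$, so
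$\Omega\simeq-T/(2\delta s)$. At $1/z_a$, Eqs.~\eqref{loc2} and \eqref{Omega}
give the double pole $\Omega\simeq-\mu D/(8h_a\delta s^2)$. The simple pole there
is fixed by the vanishing at $z=0,\infty$. Altogether,
\begin{equation}
 \Omega=\cP\coth2(s-\sigma_a)-T\tanh2(s-\sigma_b)-(\cP-T)\coth2(s+\sigma_a)
 -\frac{\mu D}{2h_a\sinh^22(s+\sigma_a)} .
 \label{poles}
\end{equation}
The part of $\Omega$ that is even in $s$ is
\begin{equation}
 \frac{(2\cP-T)h_a-\mu Dw_a/h_a}{w-w_a}+\frac{Th_b}{w-w_b}
 -\frac{\mu Dh_a}{(w-w_a)^2}.
\end{equation}
By Eq.~\eqref{decay} its $1/w$ term vanishes, so
$(2\cP-T)h_a+Th_b=\mu Dw_a/h_a$. With $w_a=1+8a^2p^2/E^2$ and
$h_a=4|a|p(p^2+a^2)/E^2$, this is Eq.~\eqref{sum}.

\emph{Bound on the pair weight.---}
Eliminating $\cP$ from Eq.~\eqref{poles} leaves
\begin{equation}
 \Omega=\frac{D\,(B\sinh4s-A)}{w-w_a},\qquad
 A=\frac{Th_b}{w-w_b}+\frac{\mu h_a}{w-w_a},\qquad
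 B=\frac{T}{w-w_b}+\frac{\mu}{w-w_a}.
 \label{AB}
\end{equation}
Consider also $Q=\omega(\ell,M\ell)$. It is even in $s$, and it is $o(1/w)$ for
the same reason as in Eq.~\eqref{decay}. It has at most a double pole at $w_a$
and a simple pole at $w_b$. Hence $(w-w_a)^2(w-w_b)Q$ is a polynomial of degree
at most one. We call its root $w_0$.

For real $w$ we have $\omega(\ell^*,M\ell^*)=\overline Q$. The Pl\"ucker identity
for the four vectors $\ell,M\ell,\ell^*,M\ell^*$ then gives
\begin{equation}
 \frac{a^2}{4p^2}|Q|^2=[\Omega(s)+\Omega(-s)]^2+(\Delta-2)\,\Omega(s)\Omega(-s).
 \label{pl}
\end{equation}
On the circle $|z|=1$ we have $\Omega(-s)=\overline{\Omega(s)}$ and $\Delta<2$,
so $\re\Omega$ can vanish only where $\Omega$ does. For $-1<w<1$ that would
require $A=B=0$, which is impossible if $h_a\ne h_b$. Thus $\re\Omega$ has one
sign, the same as that of $A$. By Eq.~\eqref{poles} its mean over the circle is
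$T+|T|-2\cP$. This is $-2$ times the breakup probability, so $A\le0$. At $w=-1$
the inequality reads $T\coth2\sigma_b\le\mu\tanh2\sigma_a$, which is
Eq.~\eqref{bound}. The case $h_a=h_b$ follows by continuity.

\emph{Exact pair weight.---}
We first show that $w_0$ is finite and not real for generic parameters. The
rotated resolvent is analytic in $(a,b,E)$, so $T$ is real-analytic and it is
enough to check small $b$ of either sign. By Eq.~\eqref{rec}, the residue in
Eq.~\eqref{Tdef} is
$-(a/q)[\ell_a(\sigma_b+3\pi i/4)+\eps\ell_a(\sigma_b+\pi i/4)]$. We expand this
to first order in $b$, using Eq.~\eqref{rec} at $s=i\pi/4$ for the scattered
part. The result is
\begin{equation}
 |T|/T^{\max}\to\vartheta,\qquad
 \vartheta=\tfrac12\quad(\eps=-1),\qquad
 \vartheta=1-\frac{a^2}{2p^2}\quad(\eps=+1).
\end{equation}
In particular, the bound \eqref{bound} is approached by the even wave at weak
coupling and high energy. In the variable $V=(w-w_b)/(-1-w_b)$, the zeros of
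Eq.~\eqref{pl} tend to those of
$(V-\vartheta)^2-\nu(V-2\vartheta+\vartheta^2)$, where $\nu=2a^2/(p^2+a^2)$. They
are not real, because $4\vartheta(1-\vartheta)>\nu$ for both parities.

Let $\lambda$ be an eigenvalue of $M$, so that $\lambda+1/\lambda=\Delta$, and
put $v=\frac{\lambda-1}{\lambda+1}\sinh4s$. By Eq.~\eqref{Delta}, $(w,v)$ lies on
$\Gamma$, which generically has genus one. Its elliptic coordinate
\begin{equation}
 u(w,v)=\int_{(1,0)}^{(w,v)}\frac{v\,dw}{w^2-1}
\end{equation}
is odd under $v\to-v$, modulo periods. Let $\mathcal K$ be the path
$\cosh4s=-1+i\tau$, $\tau\ge0$, that runs from $-i\pi/4$ to $\infty-3\pi i/8$.
Take $s$ in the half-strip between $\mathcal K$ and $\mathcal K+i\pi/2$, and
identify $(s,\lambda)$ with $(-s,1/\lambda)$ on its left edge. The pairs
$(s,\lambda)$ then cover $\Gamma$ once, cut along the two lifts of $\mathcal K$.

The solution $F_\lambda=(M-\lambda^{-1})\ell$ is an eigenvector of $M$ with
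eigenvalue $\lambda$, and
\begin{equation}
 \omega(F_\lambda,F_{1/\lambda})=(\lambda-\lambda^{-1})\,Q .
 \label{FF}
\end{equation}
On the bond $(0,1)$, $F_\lambda$ has at most a simple pole at $(w_a,h_a)$, where
$\lambda=\infty$, and at most a double pole at $(w_a,-h_a)$, where $\lambda=0$. It
has at most simple poles at the two points above $w_b$. Equation~\eqref{FF} shows
that all these orders are attained. It also shows that $F_\lambda$ has a simple
zero at one point $\zeta_0=(w_0,v_0)$ above $w_0$. There is no other finite zero,
since $F_\lambda=0$ implies $Q=0$.

At $\zeta_0$ we have $M^{-1}\ell=\lambda\ell$, so Eq.~\eqref{Omega} gives
$\Omega(-s)=-\lambda\Omega(s)$. By Eq.~\eqref{AB} this means $A=v_0B$, which is
Eq.~\eqref{Texact}.

It remains to locate $\zeta_0$. Define
\begin{equation}
 Z_n[f]=C_n^2(f_{n+1}-f_{n-1})\quad(\eps=-1),\qquad
 Z_n[f]=t_{n+1}f_{n-1}-t_{n-1}f_{n+1}\quad(\eps=+1).
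\end{equation}
Let $f_\lambda$ be an eigenvector of $M$, normalized locally to be regular and
nonzero on the bond $(0,1)$. Put $\Lambda=Z_2[f_\lambda]/Z_0[f_\lambda]$, and let
$\zeta_1,\zeta_2,\dots$ be the zeros of $Z_0[f_\lambda]$ over the half-strip,
counted with multiplicity. If one lies on the cut, deform $\mathcal K$ slightly.
Since $M$ is a product of eight explicit transfer matrices, $\Lambda$ and the
finitely many $\zeta_j$ are algebraic and do not involve the unknown $\psi$.

The function $\varphi=Z_0[F_\lambda]$ is invariant under
$(s,\lambda)\to(-s,1/\lambda)$, because $Z_0$ is odd under reflection and
$M^{-1}-\lambda=-(M-\lambda^{-1})$. It is therefore meromorphic on the cut curve,
and it is multiplied by $\Lambda$ from $\mathcal K$ to $\mathcal K+i\pi/2$. To
find its order at infinity, define the rational function $G$ by
\begin{equation}
 Z_0[f]Z_0[Mg]-Z_0[Mf]Z_0[g]=G\,\omega(f,g).
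 \label{G}
\end{equation}
The Appendix shows that $G$ has a finite nonzero limit. The values of $\varphi$ on
the two sheets have the product $-GQ$, which is of exact order $w^{-2}$. Their
difference is $(\lambda-\lambda^{-1})Z_0[\ell]=O(1/w)$. Each is therefore of exact
order $1/w$.

We now integrate $u\,d\ln\varphi$ around the cut curve, as in the proof of Abel's
theorem. The two points at infinity cancel each other, as do the two points above
$w_b$. Modulo periods, what remains is
\begin{equation}
 u(\zeta_0)=-u(w_a,h_a)-\sum_{j\ge1}u(\zeta_j)
 -\frac1{2\pi i}\sum_{\text{two sheets}}\int_{\mathcal K}u\,d\ln\Lambda .
 \label{abel}
\end{equation}
Here $u$ is continued along both lifts from a common value at $w=-1$. The
coordinates $w_0$ and $v_0$ are elliptic functions of the right-hand side, which
completes the solution.

\emph{Conclusions.---}
We have found the ejection and pair tunneling probabilities for one boson
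hitting a trapped impurity, at any coupling and any energy above breakup. The
approximate sign independence observed in Ref.~\cite{Doggen} has an exact form in
this model, Eq.~\eqref{sum}. Its origin is that the even wave at coupling $U$ and
the odd wave at $-U$ share one spectral curve. The pair pole alone breaks the
symmetry, by an amount that is bounded in Eq.~\eqref{bound} and given exactly by
Eqs.~\eqref{Texact} and \eqref{abel}.

The solution assumes equal masses, a zero-range well and a single free incident
boson. It does not describe the finite box, the harmonic trap or the overlapping
collisions of the four-boson simulations. It does provide an exact input for
independent-collision models of a dilute gas. Equation~\eqref{res} has no
adjustable parameter and could be tested with a tight species-selective trap
\cite{LeBlanc}.

\emph{Appendix.---}
Exchanging $a$ and $b$ shifts the chain by one site and leaves $N$ unchanged. It
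therefore suffices to prove Eqs.~\eqref{loc1} and \eqref{loc2} for $n=0$.

For odd parity, $X_0\to\alpha_--\alpha_+$ and $X_1\simeq a\alpha_+/e_0$, which
gives Eq.~\eqref{loc1}. For even parity, $J_0=J_{-1}=0$ gives
\[
 \alpha_+=-e_1f_{-1}+C_2f_0+C_{-1}f_1,\qquad
 \alpha_-=C_1f_{-1}-C_2f_0-e_{-1}f_1 .
\]
Both vanish on $t$, so the bracket in Eq.~\eqref{loc1} is a multiple of
$\det(t,f,g)$. The coefficients of $f_{-1}g_0$ in the two are $-bC_2$ and
$t_1=-C_2$. The multiple is thus $b$, as required.

For Eq.~\eqref{loc2}, evaluate $\omega$ midway between the singular sites $-8$
and $0$, and relabel these sites $-4$ and $4$. Then $C_0=a$, $C_2=\chi$ with
$\chi^2=-p^2$, and $\sqrt2C_{\pm1}=a\pm\chi$. The polar parts of $f$ and $Mg$ are
$\alpha_-[f]R/e_4$ and $\alpha_+[g]R'/e_4$. Here $R$ is the solution with
$R_5=R_4=R_3=0$ and $R_2=1$, and $R'_n=\tilde R_{-n}$, where a tilde means
$\chi\to-\chi$. For odd parity, three steps of Eq.~\eqref{odd} give
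\[
 (X_0,X_1)[R]=\frac{a}{e_1e_2e_3}
 \big(ab^2-be_2(e_1+e_3),\ e_1(e_2e_3-ab)\big),
\]
and $(X_0,X_1)[R']=(-\tilde X_0,\ \tilde X_1+\tilde X_0/2)$. For even parity,
$J_2=J_1=J_0=0$ gives
\[
 (R_{-1},R_0,R_1)=\frac{a}{e_1e_2e_3}
 \big(b\chi-e_2(2b-C_{-1}),\ be_1,\ -e_1e_2\big),
\]
and $(t_{-1},t_0,t_1)=(\chi-2a,\ b+\sqrt2a,\ -\chi-2a)$. Inserting these into
Eq.~\eqref{odd} or Eq.~\eqref{even} yields
\[
 \omega(R,R')\prod_{j=1}^3e_je_{-j}
 =a^2b^2\big[a^4-\chi^4+2b^2\chi^2+\tfrac12a^2b^2
 -\eps\sqrt2ab(a^2+\chi^2)\big]=-\tfrac12a^2b^2N .
\]
Since $e_0=2a$, this is Eq.~\eqref{loc2}.

Finally we compute the limit of $G$. For odd parity, $b^2G/C_0^4$ is the
coefficient of $X_1$ in $X_8$. By Eq.~\eqref{odd}, this coefficient times
$e_1\cdots e_7\simeq-C_0^7$ is a cubic in $C_0$ with leading coefficient
$-2b^2(E+a^2+\sqrt2ab+2b^2)$. Hence $G\to2(E+a^2+\sqrt2ab+2b^2)>0$. For even
parity we evaluate Eq.~\eqref{G} on the formal large-$C$ solutions
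\[
 f_n=C_n^{-1}+\dots,\qquad
 g_n=(-1)^n\Big[C_n^{-3}-\frac{a_{n+1}}{\sqrt2}C_n^{-4}
 +\Big(\frac{2\sqrt2ab}{\pi}s_n+O(1)\Big)C_n^{-5}+\dots\Big].
\]
They satisfy $Z_0[f]\to-2\sqrt2\,i$ and $Z_0[g]Z_0[(M-1)f]=o(C_0^{-4})$. They
also satisfy $(M-1)g\simeq4\sqrt2\,iab\,C_0^{-4}f$ and
$\omega(f,g)\simeq-4\sqrt2\,iab\,C_0^{-4}$. Hence $G\to8$.

\begin{thebibliography}{99}
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998).
\bibitem{Schneider} U. Schneider \emph{et al.}, Nature Phys. \textbf{8}, 213
(2012).
\bibitem{Ozaki} J. Ozaki, M. Tezuka, and N. Kawakami, Phys. Rev. A \textbf{86},
033621 (2012).
\bibitem{Doggen} E. V. H. Doggen, S. Peotta, P. T\"orm\"a, and J. J. Kinnunen,
arXiv:1506.01167.
\bibitem{Lieb} E. Lieb and H. Koppe, Phys. Rev. \textbf{116}, 367 (1959).
\bibitem{Maliuzhinets} G. D. Maliuzhinets, Sov. Phys. Dokl. \textbf{3}, 752
(1958).
\bibitem{MH72} J. B. McGuire and C. A. Hurst, J. Math. Phys. \textbf{13}, 1595
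(1972).
\bibitem{Gaudin} M. Gaudin and B. Derrida, J. Phys. (Paris) \textbf{36}, 1183
(1975).
\bibitem{MH88} J. B. McGuire and C. A. Hurst, J. Math. Phys. \textbf{29}, 155
(1988).
\bibitem{Lamacraft} A. Lamacraft, Phys. Rev. A \textbf{87}, 012707 (2013).
\bibitem{Shypka} N. Shypka, O. Hryhorchak, and V. Pastukhov, arXiv:2510.11932.
\bibitem{Zhang} X. Zhang and S. Tan, arXiv:2601.04662.
\bibitem{Yu} Y.-C. Yu, W.-J. Qiu, and X. Cai, arXiv:2609.23406.
\bibitem{Legault} S. R. Legault and T. B. A. Senior, J. Math. Phys. \textbf{43},
1598 (2002).
\bibitem{Antipov} Y. A. Antipov and V. V. Silvestrov, Q. J. Mech. Appl. Math.
\textbf{57}, 245 and 267 (2004).
\bibitem{Mehta} N. P. Mehta, B. D. Esry, and C. H. Greene, Phys. Rev. A
\textbf{76}, 022711 (2007).
\bibitem{Balslev} E. Balslev and J. M. Combes, Commun. Math. Phys. \textbf{22},
280 (1971); for potentials defined as quadratic forms, B. Simon, \emph{ibid.}
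\textbf{27}, 1 (1972).
\bibitem{Combes} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251
(1973).
\bibitem{Kondratiev} V. A. Kondrat'ev, Trans. Moscow Math. Soc. \textbf{16}, 227
(1967).
\bibitem{LeBlanc} L. J. LeBlanc and J. H. Thywissen, Phys. Rev. A \textbf{75},
053612 (2007).
\end{thebibliography}

\end{document}
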